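\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\It}{\int_0^t\!\!\int}
\allowdisplaybreaks

\begin{document}

\title[Large deviations for the Dean--Kawasaki equation]{A Short Proof of Large Deviations for the Dean--Kawasaki Equation with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

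\begin{abstract}
Wu and Zhang proved a small noise large deviation principle for the Dean--Kawasaki equation with an interaction kernel of Ladyzhenskaya--Prodi--Serrin type, together with the well-posedness and stability of its skeleton equation. We give a short proof of both results. One relative entropy inequality yields uniqueness for the skeleton equation and also bounds the distance from the stochastic solution to the skeleton. The large deviation bounds then follow from Girsanov's theorem. The proof uses no doubling of variables, no kinetic formulation of the skeleton equation, and no tightness or entropy estimate for the stochastic equation. It also dispenses with the hypothesis on the divergence of the kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the controlled McKean--Vlasov equation
\begin{equation}\label{skeleton}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,V*\rho)-\nabla\cdot(\sqrt\rho\,g),\qquad \rho(0)=\rho_0,
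\end{equation}
on $[0,T]\times\T$, where $d\ge2$ and $g\in\cH:=L^2([0,T]\times\T;\R^d)$. It is the skeleton of the Dean--Kawasaki equation
\begin{equation}\label{DK}
d\rho^\eps=\Delta\rho^\eps dt-\nabla\cdot(\rho^\eps\,V*\rho^\eps)dt-\sqrt\eps\,\nabla\cdot(\sqrt{\rho^\eps}\circ d\xi^{K}),\qquad \rho^\eps(0)=\rho_0,
\end{equation}
in which $\xi^K$ is a cylindrical Wiener process cut off at frequency $K=K(\eps)$. As $\eps\to0$ and $K\to\infty$, macroscopic fluctuation theory \cite{BDGJL} predicts large deviations with rate function
\begin{equation}\label{rate}
I(\rho)=\frac12\inf\big\{\|g\|_\cH^2:\ \rho\text{ is a weak solution of \eqref{skeleton} with control }g\big\},\qquad\inf\emptyset=\infty.
\end{equation}
Building on the work of Fehrman and Gess \cite{FG23}, Wu and Zhang \cite{WZ} confirmed this for initial data in
\[
{\rm Ent}(\T)=\Big\{\rho\in L^1(\T):\ \rho\ge0,\ \int_{\T}\rho\log\rho\,dx<\infty\Big\}
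\]
and for kernels satisfying the following two conditions.
\begin{description}
\item[Assumption (A1)] $V\in L^{p^*}([0,T];L^p(\T;\R^d))$, where $\frac dp+\frac2{p^*}\le1$, $2\le p^*<\infty$, $d<p\le\infty$.
\item[Assumption (A2)] $\nabla\cdot V\in L^{q^*}([0,T];L^q(\T))$, where $\frac d{2q}+\frac1{q^*}\le1$, $1\le q^*<\infty$, $\frac d2<q\le\infty$.
\end{description}
We give a simpler proof, which needs only (A1). The first theorem contains \cite[Theorem 1.1]{WZ}.

\begin{theorem}[cf.\ Propositions \ref{prp-unique} and \ref{prp-exist}]\label{thm-pde}
Assume (A1) and let $\rho_0\in{\rm Ent}(\T)$. For each $g\in\cH$, equation \eqref{skeleton} has exactly one weak solution $\cS(g)$. If $g_n\rightharpoonup g$ weakly in $\cH$, then $\cS(g_n)\to\cS(g)$ in $L^1([0,T];L^1(\T))$. Moreover, $\cS:\cH\to L^\infty([0,T];L^1(\T))$ is Lipschitz on bounded sets.
\end{theorem}

The second contains the main result of that paper, \cite[Theorem 1.2]{WZ}.

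\begin{theorem}[cf.\ Section \ref{sec-ldp}]\label{thm-ldp}
Assume (A1) and let $\rho_0\in{\rm Ent}(\T)$. Suppose that $K(\eps)\to\infty$ and $\eps K(\eps)^{d+2}\to0$ as $\eps\to0$. For each $\eps\in(0,1)$, let $\rho^\eps$ be a stochastic renormalized kinetic solution of \eqref{DK}, on any stochastic basis. Then the laws of $\rho^\eps$ satisfy the large deviation principle on $L^1([0,T];L^1(\T))$ with speed $\eps^{-1}$ and good rate function \eqref{rate}.
\end{theorem}

By \cite[Theorems 1.1 and 1.2]{WWZ}, such solutions exist under (A1), and they are probabilistically strong and pathwise unique under (A1) and (A2). These facts are not used in any proof below. The paper \cite{WZ} also applies its method to a second model, the Ising--Kac--Kawasaki equation, which we do not treat.

\subsection{Applications}
{\bf (1) Discontinuous kernels.} Both theorems apply to every bounded measurable kernel. An example is the finite range attraction $V(x)=-x\one_{\{|x|\le1/4\}}$. It violates (A2), because its divergence charges a sphere.

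{\bf (2) A rate in the law of large numbers.} Proposition \ref{prp-stoch} with zero control gives
\[
\EE\|\rho^\eps-\cS(0)\|_{L^\infty([0,T];L^1(\T))}\le C|\log(\eps K^{d+2})|^{-1/2}\qquad\text{if }\eps K^{d+2}\le\tfrac1{16}.
\]

\subsection{Key ideas and technical comments}
{\bf (1) The McKean--Vlasov PDE.} In \cite{WZ}, uniqueness is proved for kinetic solutions by doubling variables, and a commutator argument then shows that weak solutions are kinetic solutions. We replace both steps by an identity. If $\partial_t\rho=\Delta\rho-\nabla\cdot J$ and $\partial_tw=\Delta w-\nabla\cdot\tilde J$ with $w>0$, then the ratio $r=\rho/w$ satisfies
\begin{equation}\label{idea}
\frac d{dt}\int wf(r)=-\int wf''(r)|\nabla r|^2+\int f''(r)\nabla r\cdot(J-r\tilde J).
\end{equation}
We take for $f$ the function $(r-1)_+$ smoothed over $[1,1+\delta]$, and $w=\sigma+\lambda$, where $\sigma$ is a second solution and $\lambda>0$ is small. Young's inequality removes all gradients from the right side, so no commutator estimate is needed. Since $f''$ only sees $r\approx1$, the square root term costs $O(\delta)$, apart from an error near vacuum that is small on average over $\lambda$. The kernel term costs $\delta^{-1}\|\rho-\sigma\|_{L^1}^2$ times an integrable function of time. Optimizing in $\delta$ leads to Gronwall's inequality.

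{\bf (2) Large deviations.} In \cite{WZ}, one solves a controlled SPDE, proves entropy and time regularity estimates, and passes to the limit in the solutions and their kinetic measures. We instead insert $f'(z/w)$ as a test function in the definition of a solution to \eqref{DK}. It vanishes for $z\le\lambda$, where the It\^o correction is singular. The result is \eqref{idea} with small errors, so the same Gronwall argument compares $\rho^\eps$ directly with a skeleton.

Comparing the two equations under the same control is the strategy of Matoussi, Sabbagh and Zhang \cite{MSZ}. It is considered in \cite[Section 1.2]{WZ} and set aside because of the difference between the control and its Fourier projection. That difference does not arise here, since we drive the skeleton by the projected control.

\subsection{Comments on the literature}
The solution concept for \eqref{DK} is due to Fehrman and Gess \cite{FG24}, and was extended to nonlocal drifts in \cite{WWZ}. The scheme of \cite{FG23,WZ}, a kinetic comparison followed by the weak convergence method \cite{BD}, was recently carried out by Ji \cite{Ji} for two-dimensional Coulomb kernels, which lie outside (A1). For those kernels and a regularized square root, Ji, Sun and Wu \cite{JSW} proved a restricted large deviation principle for probabilistically weak solutions. They absorb a martingale into the dissipation, as we do in Section \ref{sec-stoch}.

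Several of our tools are classical. Identities like \eqref{idea} underlie the general relative entropy method \cite{MMP}. Entropy bounds on the total variation distance give uniqueness for McKean--Vlasov equations in \cite{BRS,Lacker}. Treating a square root by a smoothed absolute value goes back to Yamada and Watanabe \cite{YW}, and our average over $\lambda$ is a quantitative relative of the pigeonhole argument in \cite[Lemma 7]{FG23}. Existence and stability are proved by entropy dissipation and compactness, as in \cite{FG23,WZ}. Lemma \ref{lem-drift} is F\"ollmer's energy bound \cite{Follmer}, see also \cite{Leonard}, and the lower bound is the usual Cameron--Martin argument. The contribution of this paper is the comparison in Lemma \ref{lem-gronwall} and its two uses, Propositions \ref{prp-unique} and \ref{prp-stoch}.

\subsection{Structure of the paper}
Section \ref{sec-prelim} fixes the setting, and Section \ref{sec-pde} proves Theorem \ref{thm-pde}. Section \ref{sec-tilt} prepares the changes of measure. Section \ref{sec-stoch} compares the stochastic equation with its skeleton, and Section \ref{sec-ldp} deduces Theorem \ref{thm-ldp}.

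\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}
We assume (A1) throughout and fix $\rho_0\in{\rm Ent}(\T)$ of mass $m$. We suppose $m>0$, since otherwise all solutions vanish. The torus is $\T=\R^d/\mathbb Z^d$, and an integral without a domain is taken over $\T$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $(\cdot,\cdot)$ for the inner product of $L^2(\T;\R^d)$, and $L^aL^b$ for $L^a([0,T];L^b(\T))$. We set $\cE=L^1L^1$.

Constants $C$ depend only on $d,p,p^*,T,V,\rho_0$ and, when a bound $\|g\|_\cH^2\le N$ is imposed, on $N$. We denote by $u^\eta=e^{\eta\Delta}u$ the spatial convolution of $u$ with the heat kernel. Limits $\eta\to0$ are taken along a fixed sequence.

\subsection{Definition of the noise}
Let $B^k,W^k$, $k\in\mathbb Z^d$, be independent $d$-dimensional Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\PP)$ satisfying the usual conditions. For $K\ge1$ put
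\[
\xi^K(t,x)=\sum_{|k|\le K}\big(\sin(2\pi k\cdot x)B^k_t+\cos(2\pi k\cdot x)W^k_t\big),\qquad
N_K=\sum_{|k|\le K}1,\qquad M_K=\sum_{|k|\le K}|2\pi k|^2 .
\]
Then $N_K+M_K\le CK^{d+2}$. Let $H_K\subset L^2(\T;\R^d)$ be the space of trigonometric polynomials with frequencies $|k|\le K$, and $P_K$ the orthogonal projection onto it. By Parseval's identity, $\xi^K$ is a standard Brownian motion in the finite-dimensional Hilbert space $H_K$.

\subsection{Kinetic solution of the SPDE}
We recall \cite[Definition 2.2]{WZ}, with the Laplacian and the noise term integrated by parts. For a function $\psi(x,z)$ we write $\Psi(x,z)=\int_0^z\psi(x,z')dz'$. The symbol $\nabla[\psi(x,\rho)]$ denotes the gradient of the composite function, and $\nabla_x\psi$ the partial gradient.

\begin{definition}\label{def-kinetic}
A stochastic renormalized kinetic solution of \eqref{DK} is a nonnegative, continuous, adapted $L^1(\T)$-valued process $\rho$ with $\rho(0)=\rho_0$, $\|\rho(t)\|_1=m$ and $\EE\|\nabla\sqrt\rho\|_\cH^2<\infty$, for which there is a predictable random nonnegative Radon measure $q$ on $\T\times(0,\infty)\times[0,T]$ with the following properties.
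\begin{enumerate}
\item Almost surely, $q\ge\delta_{\rho(t,x)}(dz)\,|\nabla\rho|^2\,dx\,dt$.
\item $\liminf_{R\to\infty}\EE\,q(\T\times[R,R+1]\times[0,T])=0$.
\item For every $\psi\in C_c^\infty(\T\times(0,\infty))$ and almost every $t$, almost surely,
\begin{align}
\int\Psi(x,\rho)\Big|_0^t={}&-\It\Big(1+\frac{\eps N_K}{8\rho}\Big)\nabla\rho\cdot(\nabla_x\psi)(x,\rho)
-\int_{\T\times(0,\infty)\times[0,t]}\partial_z\psi\,dq\notag\\
&+\It\nabla[\psi(x,\rho)]\cdot\rho\,V*\rho+\frac{\eps M_K}2\It\rho\,(\partial_z\psi)(x,\rho)\notag\\
&+\sqrt\eps\int_0^t\big(\sqrt\rho\,\nabla[\psi(x,\rho)],d\xi^K\big).\label{kinetic}
\end{align}
\end{enumerate}
\end{definition}

Both sides of \eqref{kinetic} are right-continuous in $t$, so almost surely the identity holds for all $t<T$. The further requirement $V*\rho\in L^2(\Omega;\cH)$ in \cite{WZ} is automatic, since $\|V*\rho\|_\cH\le m\|V\|_\cH$.

\subsection{A priori estimates}
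For $0\le\sigma\in L^1(\T)$ and $h\in L^2(\T;\R^d)$, the Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{CS}
|(\sqrt\sigma\,h)^\eta|^2\le\sigma^\eta\,(|h|^2)^\eta .
\end{equation}
The kernel is controlled by the following lemma.

\begin{lemma}\label{lem-kernel}
Let $\sigma\ge0$ satisfy $\|\sigma\|_{L^\infty L^1}\le m$ and $\nabla\sqrt\sigma\in\cH$. For almost every $t$ and all $u\in L^1(\T)$,
\begin{equation}\label{kernel}
\int\sigma(t)|V(t)*u|^2\le a_\sigma(t)\|u\|_1^2,\qquad
a_\sigma(t):=m^{-2}\|\nabla\sqrt{\sigma(t)}\|_2^2+C\big(1+\|V(t)\|_p^{p^*}\big).
\end{equation}
In particular, $a_\sigma\in L^1(0,T)$ and $\|\sqrt\sigma\,V*\sigma\|_\cH^2\le\|\nabla\sqrt\sigma\|_\cH^2+C$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate. Otherwise, the H\"older, convolution and Gagliardo--Nirenberg inequalities bound the integral by
\[
\|\sqrt\sigma\|_{2p/(p-2)}^2\|V\|_p^2\|u\|_1^2\le C\big(1+\|\nabla\sqrt\sigma\|_2^{2d/p}\big)\|V\|_p^2\|u\|_1^2 .
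\]
Apply Young's inequality with exponents $p/d$ and $p/(p-d)$, and note that $2p/(p-d)\le p^*$.
\end{proof}

\section{Analysis of the McKean--Vlasov PDE}\label{sec-pde}

\subsection{Definition of weak solution}

\begin{definition}\label{def-weak}
A nonnegative $\rho\in L^\infty L^1$ is a weak solution of \eqref{skeleton} if $\nabla\sqrt\rho\in\cH$ and, for almost every $t$ and all $\varphi\in C^\infty(\T)$,
\begin{equation}\label{weak}
\int\rho(t)\varphi=\int\rho_0\varphi+\It(\rho\Delta\varphi+J\cdot\nabla\varphi),\qquad J=\rho\,V*\rho+\sqrt\rho\,g .
\end{equation}
\end{definition}

By Lemma \ref{lem-kernel}, applied with $\|\rho\|_{L^\infty L^1}$ in place of $m$, the flux has the form $J=\sqrt\rho\,h$ with $h\in\cH$. It is therefore integrable, and the definition agrees with the one in \cite{WZ}. Taking $\varphi=1$ shows that $\rho(t)$ has mass $m$. Taking the heat kernel shows that, after a change on a null set of times,
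\begin{equation}\label{mollified}
\rho^\eta(t)=\rho_0^\eta+\int_0^t\nabla\cdot(\nabla\rho^\eta-J^\eta)\,ds .
\end{equation}
Thus $\rho^\eta\in W^{1,1}([0,T];H^k(\T))$ for every $k$. Moreover, $\rho^\eta$ lies between two positive constants depending only on $d$, $m$ and $\eta$.

\subsection{Uniqueness of weak solutions}
We begin with the Gronwall argument that serves both equations. In it, $\rho$ is not assumed to solve any equation. Put $\Lambda_n=\{2^{-1},2^{-2},\dots,2^{-n}\}$.

\begin{lemma}\label{lem-gronwall}
Let $\|g\|_\cH^2,\|\tilde g\|_\cH^2\le N$. Let $\rho,\sigma\ge0$ have mass $m$ at almost every time, with $\nabla\sqrt\sigma\in\cH$, and set
\[
J=\rho\,V*\rho+\sqrt\rho\,g,\qquad\tilde J=\sigma\,V*\sigma+\sqrt\sigma\,\tilde g,\qquad w=\sigma+\lambda,\qquad r=\rho/w .
\]
Let $n\ge1$ and $Z\ge0$. Suppose that for all $\delta,\lambda\in\Lambda_n$ and almost every $t$,
\begin{equation}\label{key}
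\int\big(\rho-(1+\delta)w\big)_+(t)\le Z+\frac2\delta\It\one_{\{1\le r\le1+\delta\}}\frac{|J-r\tilde J|^2}{w}.
\end{equation}
Then
\[
\|\rho-\sigma\|_{L^\infty L^1}\le C\big(n^{-1/2}+\|g-\tilde g\|_\cH+Z\big),
\]
where $C$ also depends on an upper bound for $\|\nabla\sqrt\sigma\|_\cH$.
\end{lemma}

\begin{proof}
Let $y(t)=\|\rho(t)-\sigma(t)\|_1\le2m$. The masses agree, so $\int(\rho-\sigma)_+=y/2$. Hence the left side of \eqref{key} is at least $y/2-\delta m-2\lambda$.

For the right side, the relation $\rho=r\sigma+r\lambda$ gives
\[
J-r\tilde J=r\sigma\,V*(\rho-\sigma)+r\lambda\,V*\rho+\sqrt\rho\,(g-\tilde g)+(\sqrt\rho-r\sqrt\sigma)\,\tilde g .
\]
On the set $\{1\le r\le1+\delta\}$ we have $\lambda\le w\le\rho\le2w$, and
\[
\frac{|\sqrt\rho-r\sqrt\sigma|}{\sqrt w}\le(r-\sqrt r)+r\,\frac{\sqrt w-\sqrt\sigma}{\sqrt w}\le\delta+\frac{r\lambda}{w}\le\delta+\frac{4\lambda}\rho .
\]
Therefore, on this set,
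\[
\frac{|J-r\tilde J|^2}{w}\le C\Big(\sigma|V*(\rho-\sigma)|^2+\lambda|V*\rho|^2+|g-\tilde g|^2+\delta^2|\tilde g|^2+\one_{\{\lambda\le\rho\}}\frac{\lambda^2}{\rho^2}|\tilde g|^2\Big).
\]
We insert this into \eqref{key} and average over $\lambda\in\Lambda_n$. Summing geometric series, we have at every point
\[
\frac1n\sum_{\lambda\in\Lambda_n}\lambda\le\frac1n,\qquad
\frac1n\sum_{\lambda\in\Lambda_n}\one_{\{\lambda\le\rho\}}\frac{\lambda^2}{\rho^2}\le\frac2n .
\]
Using \eqref{kernel} and $\|V*\rho\|_\cH\le m\|V\|_\cH$, we obtain, for almost every $t$ and all $\delta\in\Lambda_n$,
\[
y(t)\le2Z+C\Big(\delta+\frac{B(t)}\delta\Big),\qquad B(t):=\frac1n+\|g-\tilde g\|_\cH^2+\int_0^ta_\sigma y^2\,ds .
\]
Since $2^{-n}\le\sqrt{B(t)}\le C$, there is a largest $\delta\in\Lambda_n$ with $\delta\le\sqrt{B(t)}$, and it satisfies $\sqrt{B(t)}\le C\delta$. This choice gives $y(t)^2\le C(Z^2+B(t))$. Gronwall's inequality for $y^2$ finishes the proof.
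\end{proof}

For $\delta\in(0,1)$, fix a smooth convex function $f=f_\delta$ on $[0,\infty)$ with $f=0$ on $[0,1]$, $f'=1$ on $[1+\delta,\infty)$, and $f''\le2/\delta$. Then
\begin{equation}\label{f}
(r-1-\delta)_+\le f(r)\le(r-1)_+,\qquad 0\le f''\le\frac2\delta\one_{[1,1+\delta]} .
\end{equation}

\begin{proposition}\label{prp-unique}
Let $\rho$ and $\sigma$ be weak solutions of \eqref{skeleton} with initial datum $\rho_0$ and controls $g$ and $\tilde g$, where $\|g\|_\cH^2,\|\tilde g\|_\cH^2\le N$. Then
\[
\|\rho-\sigma\|_{L^\infty L^1}\le C\|g-\tilde g\|_\cH,
\]
with $C$ as in Lemma \ref{lem-gronwall}. In particular, weak solutions are unique.
\end{proposition}

\begin{proof}
Write the fluxes as $J=\sqrt\rho\,h$ and $\tilde J=\sqrt\sigma\,\tilde h$, with $h,\tilde h\in\cH$. Fix $\delta,\lambda\in(0,1)$, and put $w_\eta=\sigma^\eta+\lambda$ and $r_\eta=\rho^\eta/w_\eta$. By \eqref{mollified} and integration by parts,
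\begin{align}
\int f'(r_\eta)\,\partial_t\rho^\eta&=\int f''(r_\eta)\nabla r_\eta\cdot(J^\eta-\nabla\rho^\eta),\notag\\
\int\big(f(r_\eta)-r_\eta f'(r_\eta)\big)\partial_tw_\eta&=\int f''(r_\eta)\nabla r_\eta\cdot(r_\eta\nabla w_\eta-r_\eta\tilde J^\eta).\label{dtw}
\end{align}
Add these identities and use $\nabla\rho^\eta-r_\eta\nabla w_\eta=w_\eta\nabla r_\eta$. Young's inequality then gives
\begin{equation}\label{young}
\frac d{dt}\int w_\eta f(r_\eta)=\int f''(r_\eta)\nabla r_\eta\cdot\big(J^\eta-r_\eta\tilde J^\eta-w_\eta\nabla r_\eta\big)
\le\int f''(r_\eta)\frac{|J^\eta-r_\eta\tilde J^\eta|^2}{w_\eta}.
\end{equation}
At $t=0$ we have $r_\eta\le1$, so that $f(r_\eta)=0$.

As $\eta\to0$, the last integrand in \eqref{young} converges in measure on $[0,T]\times\T$ to $f''(r)|J-r\tilde J|^2/w$. It vanishes unless $r_\eta\le2$, so by \eqref{CS} it is bounded by
\begin{equation}\label{dominate}
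C\delta^{-1}\big((|h|^2)^\eta+(|\tilde h|^2)^\eta\big).
\end{equation}
This bound converges in $L^1([0,T]\times\T)$, so by Vitali's theorem the integrand does too. Integrating \eqref{young} in time and using \eqref{f}, we obtain \eqref{key} with $Z=0$. Now apply Lemma \ref{lem-gronwall} and let $n\to\infty$.
\end{proof}

\subsection{Existence and stability of weak solutions}

\begin{lemma}\label{lem-entropy}
Let $0\le\rho\in L^\infty L^1$ satisfy \eqref{weak}, and suppose that $h:=\sqrt\rho\,V*\rho+g\in\cH$. Then $\rho$ is a weak solution, and
\[
\|\nabla\sqrt\rho\|_\cH^2\le C+\|g\|_\cH^2 .
\]
The same $C$ serves for all kernels bounded pointwise by $|V|$ and all initial data between $0$ and $\rho_0$.
\end{lemma}

\begin{proof}
Equation \eqref{mollified} holds, since it only uses \eqref{weak}. By Young's inequality and \eqref{CS},
\[
\frac d{dt}\int\rho^\eta\log\rho^\eta=\int\frac{\nabla\rho^\eta\cdot(J^\eta-\nabla\rho^\eta)}{\rho^\eta}\le-2\|\nabla\sqrt{\rho^\eta}\|_2^2+\frac12\|h\|_2^2 .
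\]
Integrate in time, using Jensen's inequality at $t=0$ and $z\log z\ge-1/2$ at $t=T$. This gives
\[
4\|\nabla\sqrt{\rho^\eta}\|_\cH^2\le2\int\rho_0(\log\rho_0)_++1+\|h\|_\cH^2 .
\]
Since $\sqrt{\rho^\eta}\to\sqrt\rho$ in $L^2L^2$, we get $\nabla\sqrt\rho\in\cH$ with the same bound. Lemma \ref{lem-kernel} now gives $\|h\|_\cH^2\le2\|\nabla\sqrt\rho\|_\cH^2+2\|g\|_\cH^2+C$, and we absorb the gradient term. The constants involve only upper bounds for the mass, for $\int\rho_0(\log\rho_0)_+$ and for $\|V\|_{L^{p^*}L^p}$.
\end{proof}

We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} in the following form. Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact. A set that is bounded in $L^2([0,T];X)$, with time derivatives bounded in $L^1([0,T];Y)$, is relatively compact in $L^2([0,T];B)$.

\begin{lemma}\label{lem-compact}
Let $\rho_n$ be weak solutions with kernels $V_n$, initial data $\rho_{0,n}$ and controls $g_n$. Suppose that $|V_n|\le|V|$ and $0\le\rho_{0,n}\le\rho_0$, that $V_n\to V$ and $\rho_{0,n}\to\rho_0$ almost everywhere, and that $g_n\rightharpoonup g$ in $\cH$. Then a subsequence of $\rho_n$ converges in $L^2L^1$ and almost everywhere to a weak solution of \eqref{skeleton} with control $g$.
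\end{lemma}

\begin{proof}
By Lemmas \ref{lem-entropy} and \ref{lem-kernel}, both $\nabla\sqrt{\rho_n}$ and $\sqrt{\rho_n}\,V_n*\rho_n$ are bounded in $\cH$. Hence $\nabla\rho_n=2\sqrt{\rho_n}\nabla\sqrt{\rho_n}$ and the fluxes $J_n$ are bounded in $L^2L^1$. Apply the Aubin--Lions--Simon lemma with $X=W^{1,1}$, $B=L^1$ and $Y=H^{-s}$, $s>\frac d2+1$. Along a subsequence, $\rho_n\to\rho$ in $L^2L^1$, almost everywhere, and in $L^1(\T)$ for almost every $t$.

It follows that $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2L^2$, that $\nabla\sqrt\rho\in\cH$, and that $V_n*\rho_n\to V*\rho$ in $L^1L^1$. The sequence $\sqrt{\rho_n}\,V_n*\rho_n$ is bounded in $\cH$ and converges in measure to $\sqrt\rho\,V*\rho$, so it converges weakly. Thus $J_n=\sqrt{\rho_n}(\sqrt{\rho_n}\,V_n*\rho_n+g_n)$ is the product of a strongly and a weakly convergent sequence in $L^2L^2$, and \eqref{weak} passes to the limit.
\end{proof}

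\begin{proposition}\label{prp-exist}
For every $g\in\cH$, equation \eqref{skeleton} has a weak solution $\cS(g)$. If $g_n\rightharpoonup g$ in $\cH$, then $\cS(g_n)\to\cS(g)$ in $\cE$.
\end{proposition}

\begin{proof}
Let $V_n=V\one_{\{|V|\le n\}}$, and consider
\[
\partial_tu=\Delta u-\nabla\cdot F_n(u),\quad u(0)=\rho_0\wedge n,\qquad
F_n(u)=u_+V_n*u+\min\{nu_+,\sqrt{u_+}\}\,g\one_{\{|g|\le n\}} .
\]
The map $F_n$ vanishes at $0$ and is Lipschitz on bounded subsets of $L^2(\T)$, uniformly in $t$. The solution of the linear equation $\partial_tv=\Delta v-\nabla\cdot G$ satisfies
\[
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le\|v(0)\|_2^2+\int_0^t\|G\|_2^2\,ds .
\]
The contraction principle therefore gives a local solution $\rho_n\in C([0,\tau];L^2)\cap L^2([0,\tau];H^1)$. Since $F_n(u)=0$ where $u\le0$, testing with the negative part shows that $\rho_n\ge0$. The mass is conserved and is at most $m$, so $|F_n(\rho_n)|\le n(m+n)\rho_n$. By the energy estimate and Gronwall's inequality, the solution extends to $[0,T]$.

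By Lemma \ref{lem-entropy}, $\rho_n$ is a weak solution with kernel $V_n$, initial datum $\rho_0\wedge n$ and control
\[
\hat g_n=\min\{n\sqrt{\rho_n},1\}\,g\one_{\{|g|\le n\}},\qquad|\hat g_n|\le|g| .
\]
Along a subsequence $\hat g_n\rightharpoonup\hat g$, and by Lemma \ref{lem-compact}, $\rho_n$ converges almost everywhere to a weak solution $\rho$ with control $\hat g$. On $\{\rho>0\}$ we have $\hat g_n\to g$ almost everywhere. Hence $\sqrt\rho\,\hat g=\sqrt\rho\,g$, and $\rho$ is a weak solution with control $g$.

The second assertion follows from Lemma \ref{lem-compact} and uniqueness.
\end{proof}

Lemma \ref{lem-entropy} bounds $\|\nabla\sqrt{\cS(g)}\|_\cH$ uniformly over $\|g\|_\cH^2\le N$. The constant in Proposition \ref{prp-unique} is therefore uniform over such controls, and Theorem \ref{thm-pde} is proved.

\section{Large deviations and changes of measure}\label{sec-tilt}

\subsection{Preliminaries on large deviations}
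Theorem \ref{thm-ldp} asserts that the level sets of $I$ are compact in $\cE$, and that for every closed $F\subset\cE$ and every open $O\subset\cE$,
\begin{equation}\label{ldp}
\limsup_{\eps\to0}\eps\log\PP(\rho^\eps\in F)\le-\inf_FI,\qquad
\liminf_{\eps\to0}\eps\log\PP(\rho^\eps\in O)\ge-\inf_OI .
\end{equation}
Closed balls of $\cH$ are weakly sequentially compact. By Theorem \ref{thm-pde}, the infimum in \eqref{rate} is therefore attained when it is finite, and
\begin{equation}\label{level}
\{I\le s\}=\{\cS(g):\|g\|_\cH^2\le2s\}
\end{equation}
is compact. It remains to prove \eqref{ldp}.

\subsection{Changes of measure}
We keep the process $\rho^\eps$ fixed and introduce the control by changing the probability measure.

\begin{definition}
A tilt is a pair $(\QQ,g)$, where $\QQ$ is a probability measure equivalent to $\PP$ and $g$ is a predictable $H_K$-valued process with $\|g\|_\cH<\infty$, such that
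\[
\tilde\xi(t)=\xi^K(t)-\eps^{-1/2}\int_0^tg\,ds
\]
is a standard $(\mathcal F_t)$-Brownian motion in $H_K$ under $\QQ$.
\end{definition}

\begin{lemma}\label{lem-drift}
Let $L$ be an $\mathcal F_T$-measurable probability density that is bounded and bounded away from zero, and let $d\QQ=L\,d\PP$. Then there is a tilt $(\QQ,g)$ with
\[
\tfrac12\EE_\QQ\|g\|_\cH^2\le\eps\,\EE_\QQ\log L .
\]
\end{lemma}

\begin{proof}
Let $L_t=\EE[L|\mathcal F_t]$. The Kunita--Watanabe decomposition gives a predictable $H_K$-valued process $v$, with $\EE\|v\|_\cH^2<\infty$, such that $L_t-\int_0^t(v,d\xi^K)$ is a martingale orthogonal to $\xi^K$. Put $u_t=v_t/L_{t-}$, so that $\EE_\QQ\|u\|_\cH^2<\infty$.

Girsanov's theorem \cite[Theorem III.3.11]{JS} states that if $X$ is a continuous $\PP$-local martingale, then $X-\int L_{s-}^{-1}d\langle X,L\rangle_s$ is a $\QQ$-local martingale with the same quadratic variation. By L\'evy's characterization, $(\QQ,g)$ is thus a tilt for $g=\sqrt\eps\,u$. Set
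\[
U=\int_0^T(u,d\xi^K)-\tfrac12\|u\|_\cH^2=\int_0^T(u,d\tilde\xi)+\tfrac12\|u\|_\cH^2 .
\]
Then $\EE e^U\le1$, and Jensen's inequality gives
\[
\tfrac12\EE_\QQ\|u\|_\cH^2-\EE_\QQ\log L=\EE_\QQ\log(e^U/L)\le\log\EE e^U\le0 .\qedhere
\]
\end{proof}

\section{The stochastic controlled equation}\label{sec-stoch}

In this section $\eps$ and $K$ are fixed, and $\rho=\rho^\eps$ is a solution in the sense of Definition \ref{def-kinetic}. Under a tilt, the noise in \eqref{DK} splits into a new noise and the control term $-\nabla\cdot(\sqrt\rho\,g)$. We repeat the proof of Proposition \ref{prp-unique} for $\rho$ and $\cS(g)$.

\subsection{A chain rule}

\begin{lemma}\label{lem-chain}
Let $w$ be an adapted process with paths in $W^{1,1}([0,T];H^k(\T))$ for every $k$. Suppose that $w(0)$ is deterministic and that $\lambda\le w\le b$ for constants $\lambda,b>0$. Let $f=f_\delta$ and $r=\rho/w$. Almost surely, for all $t<T$,
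\begin{align}
\int wf(r)\Big|_0^t\le{}&\It\big(f(r)-rf'(r)\big)\partial_tw+\It f''(r)\nabla r\cdot(\rho\,V*\rho-\nabla\rho)\notag\\
&+\It f''(r)\Big(\frac{\eps N_K}8\,\frac{\nabla\rho\cdot\nabla w}{w^2}+\frac{\eps M_K}2\,r\Big)
+\sqrt\eps\int_0^t\big(\sqrt\rho\,f''(r)\nabla r,d\xi^K\big).\label{chain}
\end{align}
\end{lemma}

\begin{proof}
We extend \eqref{kinetic} to the test function $\psi(t,x,z)=f'(z/w(t,x))$. It equals $0$ for $z\le\lambda$ and $1$ for $z\ge2b$.

\emph{Step 1: \eqref{kinetic} holds for $\psi_0=\psi(0,\cdot,\cdot)$.}
Let $\theta_R(z)=\theta(z-R)$, where $\theta$ is smooth and nondecreasing, $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Then $\psi_0-\theta_R$ is an admissible test function. By linearity, it suffices to show that each term of \eqref{kinetic}, evaluated at $\theta_R$, tends to zero in probability along a sequence $R\to\infty$.

We choose the sequence from property (2) of Definition \ref{def-kinetic}, which handles the term with $q$. We have $\nabla_x\theta_R=0$. The left side and the term with $M_K$ tend to zero because $\rho$ is integrable. For $e\in H_K$,
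\[
\big(\sqrt\rho\,\nabla[\theta_R(\rho)],e\big)=-\int\theta_R(\rho)\,\nabla\cdot(\sqrt\rho\,e)\longrightarrow0\quad\text{in }L^2(0,T)
\]
by dominated convergence. Since $H_K$ is finite-dimensional, this handles the stochastic integral. Finally, let $G_R(z)=\int_0^zz'\theta_R'(z')dz'$, so that $0\le G_R(z)\le z\one_{\{z\ge R\}}$. The kernel term equals
\[
\It\nabla[G_R(\rho)]\cdot V*\rho=-\sum_{i=1}^d\It G_R(\rho)\,V_i*\partial_i\rho .
\]
By \eqref{kernel}, $\int\rho|V*\partial_i\rho|\le\sqrt{ma_\rho}\,\|\nabla\rho\|_1\le2m\sqrt{a_\rho}\,\|\nabla\sqrt\rho\|_2$, which is integrable in time. So this term also tends to zero by dominated convergence.

\emph{Step 2: time dependence.}
Consider finite sums $\psi_0+\sum_ic_i(t)\varphi_i(x,z)$, where $\varphi_i\in C_c^\infty(\T\times(0,\infty))$ and the $c_i$ are adapted and absolutely continuous. By Step 1 and It\^o's product rule, \eqref{kinetic} holds for these test functions, with the additional term $\It(\partial_t\Psi)(s,x,\rho)$ on the right.

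The function $\psi-\psi_0$ is supported in $\lambda\le z\le2b$. Expand it in a Fourier series in $(x,z)\in\T\times[0,3b]$, and multiply the partial sums by a fixed $\zeta\in C_c^\infty((0,3b))$ equal to $1$ on $[\lambda,2b]$. After adding $\psi_0$, we obtain sums of the above form that converge to $\psi$ in $W^{1,1}([0,T];C^1)$, almost surely. On the set $\{\rho\in\operatorname{supp}\zeta\}$, the functions $\rho$ and $1/\rho$ are bounded, and $\nabla\rho$ and $V*\rho$ are square integrable. The measure $q$ is finite on $\{z\in\operatorname{supp}\zeta\}$. Hence every term converges, the stochastic integral in probability, and the identity holds for $\psi$.

\emph{Step 3: conclusion.}
We have $\Psi=wf(z/w)$. At $z=\rho$,
\[
\partial_t\Psi=\big(f(r)-rf'(r)\big)\partial_tw,\qquad\partial_z\psi=\frac{f''(r)}w,\qquad\nabla_x\psi=-\rho f''(r)\frac{\nabla w}{w^2},
\]
and $\nabla[\psi(t,x,\rho)]=f''(r)\nabla r$. Since $\partial_z\psi\ge0$, property (1) of Definition \ref{def-kinetic} bounds the term with $q$ from above by $-\It f''(r)|\nabla\rho|^2/w$. Adding this to $-\It\nabla\rho\cdot\nabla_x\psi$ gives $-\It f''(r)\nabla r\cdot\nabla\rho$, and \eqref{chain} follows.
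\end{proof}

\subsection{Comparison with the skeleton equation}

\begin{proposition}\label{prp-stoch}
Suppose that $\mu:=\eps K^{d+2}\le\frac1{16}$. For every $N\ge0$ and every tilt $(\QQ,g)$,
\[
\EE_\QQ\Big[\one_{\{\|g\|_\cH^2\le N\}}\|\rho^\eps-\cS(g)\|_{L^\infty L^1}\Big]\le C|\log\mu|^{-1/2},
\]
where $C$ does not depend on $\eps$, $K$ or the tilt.
\end{proposition}

\begin{proof}
Let $\sigma=\cS(g)$, defined path by path, and let $J,\tilde J$ be as in Lemma \ref{lem-gronwall}, with $\tilde g=g$. Fix $\delta,\lambda\in(0,1)$, and put $w_\eta=\sigma^\eta+\lambda$ and $r_\eta=\rho/w_\eta$. By Proposition \ref{prp-unique} on the interval $[0,t]$, $w_\eta(t)$ is a continuous function of $g|_{[0,t]}$. Thus $w_\eta$ is adapted, and Lemma \ref{lem-chain} applies to it. Define
\[
D_t=\It w_\eta f''(r_\eta)|\nabla r_\eta|^2,\qquad
\cM_t=\sqrt\eps\int_0^t\big(\sqrt\rho\,f''(r_\eta)\nabla r_\eta,d\tilde\xi\big),\qquad\nu=\frac{\eps N_K}8 .
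\]
Here $D_T<\infty$, because $\rho$ is bounded where $f''(r_\eta)\ne0$.

In \eqref{chain}, substitute $\sqrt\eps\,d\xi^K=g\,dt+\sqrt\eps\,d\tilde\xi$ and $\nabla\rho=w_\eta\nabla r_\eta+r_\eta\nabla w_\eta$. Evaluate the first term by \eqref{dtw}, which only requires $r_\eta(t)\in W^{1,1}(\T)$. The right side of \eqref{chain} becomes
\[
\cM_t-D_t+\It f''(r_\eta)\Big[\nabla r_\eta\cdot(J-r_\eta\tilde J^\eta)+\nu\,\nabla r_\eta\cdot\frac{\nabla w_\eta}{w_\eta}
+\nu r_\eta\frac{|\nabla w_\eta|^2}{w_\eta^2}+\frac{\eps M_K}2r_\eta\Big].
\]
Apply $\nabla r_\eta\cdot X\le\frac14w_\eta|\nabla r_\eta|^2+|X|^2/w_\eta$ to the first two terms in the bracket. Using \eqref{f}, $w_\eta\ge\lambda$ and $\nu+\eps M_K\le C\mu$, we find
\begin{equation}\label{stoch}
\int w_\eta f(r_\eta)\Big|_0^t\le\It f''(r_\eta)\frac{|J-r_\eta\tilde J^\eta|^2}{w_\eta}
+\frac{C\mu}{\delta\lambda^2}\Big(1+\It\frac{|\nabla w_\eta|^2}{w_\eta}\Big)+Y_\eta,
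\end{equation}
where $Y_\eta=\sup_{t\le T}(\cM_t-\frac12D_t)\ge0$.

Next we estimate $Y_\eta$. Let $\alpha=\delta/(4\eps)$. Since $P_K$ is a contraction, \eqref{f} gives
\[
\langle\cM\rangle_t\le\eps\It\rho\,f''(r_\eta)^2|\nabla r_\eta|^2\le D_t/\alpha .
\]
The maximal inequality for the $\QQ$-supermartingale $\exp(\alpha\cM-\frac12\alpha^2\langle\cM\rangle)$ yields $\QQ(Y_\eta\ge x)\le e^{-\alpha x}$ for $x>0$. By Fatou's lemma, $Y_{\delta,\lambda}:=\liminf_{\eta\to0}Y_\eta$ satisfies $\EE_\QQ Y_{\delta,\lambda}\le4\eps/\delta$.

We now let $\eta\to0$ in \eqref{stoch}, path by path on the event $\{\|g\|_\cH^2\le N\}$. The value of $\int w_\eta f(r_\eta)$ at time zero is at most $\|\rho_0-\rho_0^\eta\|_1$, which tends to zero. By Lemma \ref{lem-kernel}, $J=\sqrt\rho\,h$ with $h\in\cH$. The first term on the right therefore converges as in Proposition \ref{prp-unique}, with $|h|^2$ in place of $(|h|^2)^\eta$ in \eqref{dominate}. By \eqref{CS} and Lemma \ref{lem-entropy},
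\[
\It\frac{|\nabla w_\eta|^2}{w_\eta}\le4\|\nabla\sqrt\sigma\|_\cH^2\le C .
\]
Thus, almost surely on this event, \eqref{key} holds for all $\delta,\lambda\in\Lambda_n$ with
\[
Z=\sum_{\delta,\lambda\in\Lambda_n}\Big(\frac{C\mu}{\delta\lambda^2}+Y_{\delta,\lambda}\Big),\qquad\EE_\QQ Z\le C8^n\mu .
\]
Lemma \ref{lem-gronwall} bounds the expectation in the statement by $C(n^{-1/2}+8^n\mu)$. Take $n=\lfloor\frac14\log_2(1/\mu)\rfloor\ge1$, so that $8^n\mu\le\mu^{1/4}$.
\end{proof}

\section{Proof of the large deviation principle}\label{sec-ldp}

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
We have to prove \eqref{ldp}. Since $\eps K(\eps)^{d+2}\to0$, Proposition \ref{prp-stoch} and Markov's inequality show that, for all $N\ge0$ and $\gamma>0$,
\begin{equation}\label{close}
\QQ\big(\|g\|_\cH^2\le N,\ \|\rho^\eps-\cS(g)\|_\cE\ge\gamma\big)\longrightarrow0\quad\text{as }\eps\to0,
\end{equation}
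uniformly over all tilts $(\QQ,g)$.

\emph{The upper bound.}
Let $F$ be closed and nonempty. We may assume that $\inf_FI>0$, and we fix $0<s<\inf_FI$. The compact set \eqref{level} is disjoint from $F$, so it lies at a distance $\gamma>0$ from $F$. Let $A=\{\rho^\eps\in F\}$. We need only consider those $\eps$ for which $\PP(A)>0$. Let $(\QQ,g)$ be the tilt given by Lemma \ref{lem-drift} for the density
\[
L=\eps+(1-\eps)\frac{\one_A}{\PP(A)} .
\]
Then $L\le1/\PP(A)$ and $\QQ(A^c)\le\eps$. On $A\cap\{\|g\|_\cH^2\le2s\}$ we have $\|\rho^\eps-\cS(g)\|_\cE\ge\gamma$. By \eqref{close}, it follows that $\QQ(\|g\|_\cH^2\le2s)\to0$. Hence
\[
-\eps\log\PP(A)\ge\eps\,\EE_\QQ\log L\ge\tfrac12\EE_\QQ\|g\|_\cH^2\ge s\,\QQ(\|g\|_\cH^2>2s)\longrightarrow s .
\]
Letting $s\uparrow\inf_FI$ gives the upper bound.

\emph{The lower bound.}
Let $O$ be open, and let $g\in\cH$ satisfy $\cS(g)\in O$. Put $g^\eps=P_{K(\eps)}g$ and $d\QQ=L\,d\PP$, where
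\[
L=\exp\Big(\frac1{\sqrt\eps}\int_0^T(g^\eps,d\xi^K)-\frac1{2\eps}\|g^\eps\|_\cH^2\Big).
\]
By Girsanov's theorem, $(\QQ,g^\eps)$ is a tilt. Since $K(\eps)\to\infty$, we have $g^\eps\to g$ in $\cH$, and so $\cS(g^\eps)\to\cS(g)$ in $\cE$. By \eqref{close}, $\QQ(\rho^\eps\in O)\to1$. Moreover,
\[
\eps\log L=\sqrt\eps\int_0^T(g^\eps,d\tilde\xi)+\tfrac12\|g^\eps\|_\cH^2,
\]
and under $\QQ$ the first term is centered, with variance at most $\eps\|g\|_\cH^2$. Thus for every $s>\frac12\|g\|_\cH^2$, the event $A=\{\rho^\eps\in O,\ \eps\log L\le s\}$ satisfies $\QQ(A)\to1$, and
\[
\PP(\rho^\eps\in O)\ge\EE_\QQ[L^{-1}\one_A]\ge e^{-s/\eps}\,\QQ(A).
\]
Therefore $\liminf_{\eps\to0}\eps\log\PP(\rho^\eps\in O)\ge-s$. Optimizing over $s$ and $g$ gives the lower bound.
\end{proof}

\end{document}
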